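\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\CS}{\mathbb{C}^*}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Periodic compositions of entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the non-constant entire functions $g$ such that $f\circ g$ is periodic for some non-constant entire function $f$. They are the functions $Q(cz+p(z))$, where $p$ is periodic and $Q$ is a polynomial of degree one or two. This solves a problem that goes back to A. and C. R\'enyi in 1965. It follows that an entire function with a periodic iterate is itself periodic. The proof uses an annular covering lemma to control the rate at which the translates $g(z+n)$ escape to infinity.
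\end{abstract}

\maketitle

\section{Introduction}

Factorization theory asks how the properties of a composition $f\circ g$ of non-constant entire functions are shared between its factors; see \cite{gross72} for an introduction. One of the simplest such properties is periodicity. There are three evident reasons why $f\circ g$ may be periodic:
\begin{enumerate}
\item[R1)] $g$ is periodic;
\item[R2)] $g(z+\tau)=g(z)+c$ with $\tau,c\neq0$, and $f$ has period $c$;
\item[R3)] $g$ is a quadratic polynomial and $f$ is chosen to match it, as with $g(z)=z^2$ and $f(z)=\cos\sqrt z$.
\end{enumerate}
The last two can be combined, as with $g(z)=(z+\sin z)^2$ and $f(z)=\cos\sqrt z$.

The question of whether anything else can happen goes back to A. and C. R\'enyi \cite{renyi65}. They dealt with polynomial factors by proving that
\begin{enumerate}
\item[P1)] if $f$ is a polynomial and $f\circ g$ is periodic, then $g$ is periodic;
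\item[P2)] if $g$ is a polynomial and $f\circ g$ is periodic, then $\deg g\leqslant2$.
\end{enumerate}
Further partial results, under restrictions on the growth or the form of a factor, are due to Baker \cite{baker66}, Gross \cite{gross66} and Hal\'asz \cite{halasz72}. For recent extensions of (P1), see \cite{latreuch-zemirni22}. The conjecture that (R1)--(R3) account for all periodic compositions appears in Eremenko's collection of unsolved problems \cite{eremenko}. He reports there that Gleizer proved it in the 1980s for real entire functions, but that this proof was never published and has been lost.

In this paper we prove the conjecture, with no restriction on $f$ or $g$. In view of the example $(z+\sin z)^2$, it has to be understood as allowing (R2) and (R3) to be combined.

\begin{thm}\label{thm:main}
Let $f$ and $g$ be non-constant entire functions such that $f\circ g$ has period~$1$. Then one of the following holds:
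\begin{enumerate}
\item[i)] some positive integer is a period of $g$;
\item[ii)] $g(z+2)=g(z)+c$ with $c\neq0$, and $f$ has period $c$;
\item[iii)] $g=h^2+d$, where $d\in\C$ and $h$ is entire, $h(z+2)=h(z)+c$ with $c\neq0$, and $f(z^2+d)$ has period $c$.
\end{enumerate}
\end{thm}

This gives the full list of right factors of periodic entire functions.

\begin{thm}\label{thm:list}
Let $g$ be a non-constant entire function. There is a non-constant entire function $f$ such that $f\circ g$ is periodic if and only if
$$
g(z)=Q\bigl(cz+p(z)\bigr),
$$
where $Q$ is a polynomial of degree one or two, $c\in\C$, and $p$ is a periodic entire function, possibly constant.
\end{thm}

Next we show that iteration cannot create periodicity.

\begin{thm}\label{thm:iterates}
If some iterate $f^n$, $n\geqslant1$, of an entire function $f$ is periodic, then $f$ is periodic.
\end{thm}

Finally, when the left factor is periodic too, the right factor is a logarithmic lift of a self-map of the punctured plane $\CS=\C\setminus\{0\}$.

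\begin{thm}\label{thm:punctured}
Let $f$ and $g$ be non-constant entire functions such that $f$ and $f\circ g$ both have period $1$. Then there are $n\geqslant1$ and a holomorphic map $\widehat g:\CS\to\CS$ such that $\exp(2\pi i g(z))=\widehat g(\exp(2\pi iz/n))$.
\end{thm}

One of our tools comes from transcendental dynamics. Following the approach of Rippon and Stallard \cite{rippon-stallard15}, Mart\'i-Pete \cite{martipete18} controlled the rates of escape of orbits in $\CS$ by applying a covering lemma of Bergweiler, Rippon and Stallard \cite{brs13} to annuli defined by the maximum and minimum modulus. We apply the same lemma to the sequence of translates $g(z+n)$ in place of an orbit. On a given disc, these translates all omit the large maximum modulus points of $f$, so none of them covers a large annulus. Hence they escape at about the same rate throughout the disc, and we can select one whose size is prescribed.

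We then look at a region where $g$ behaves like an exponential. There $g(z+1)$ and $g(z+2)$ are very close to rotations of $g(z)$, but they may be infinitely-valued as functions of $g(z)$. The selected translate has a zero in this region, and we use the zero to show that one of these three functions is a finitely-valued function of another (Theorem \ref{thm:closing}). An algebraic relation between two translates of $g$ follows.

\begin{rmk}
Several of our tools are versions of classical ones. Lemma \ref{lem:growth} is an estimate of the type introduced by Bohr \cite{bohr23}, and Lemma \ref{lem:wv} is a variant of the method of Wiman, Valiron and Macintyre \cite{macintyre38,hayman74}. The use of commutators of maps near the identity is in the spirit of Zassenhaus and of Ghys \cite{ghys93}. The approximation of such a map by a flow in Lemma \ref{lem:abel} is an idea of Neishtadt \cite{neishtadt84}; see also \cite{benettin-giorgilli94}. We prove these lemmas in the forms that we need.
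\end{rmk}

\vspace{10pt}
\noindent\textbf{Structure of the paper.} Section \ref{sec:escape} contains the estimates for the translates of $g$ that come from the covering lemma. In Section \ref{sec:lifts} we describe the translates in a region where $g$ is like an exponential. Section \ref{sec:symmetries} is the core of the argument and proves Theorem \ref{thm:closing}. We deduce Theorem \ref{thm:main} in Section \ref{sec:proof}, and Theorems \ref{thm:list}, \ref{thm:iterates} and \ref{thm:punctured} in Section \ref{sec:further}.

\vspace{10pt}
\noindent\textbf{Notation.} We include $0$ in $\N$. We write $D(z,r)$ for the open disc with centre $z$ and radius $r$, and $A(r_1,r_2)$ and $\overline A(r_1,r_2)$ for the open and closed annuli about $0$ with radii $r_1,r_2$. If $D$ is a disc or a square, then $\lambda D$ is its dilation by $\lambda$ about its centre. As usual $M(r,f)=\max_{|z|=r}|f(z)|$. Throughout, $f$ is a non-constant entire function. For each $r>0$ we fix a point $\omega_r$ with
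$$
|\omega_r|=r\quad\mbox{and}\quad |f(\omega_r)|=M(r,f).
$$

\section{Rates of escape of the translates}\label{sec:escape}

We begin with the covering lemma \cite[Theorem 3.3]{brs13}, in the form used in \cite{martipete18}.

\begin{lem}[Bergweiler, Rippon and Stallard]\label{lem:covering}
The following holds for some absolute constant $\delta_0>0$. Let $\psi$ be holomorphic and zero-free in an annulus $A(r_1,r_2)$, and let $z_1,z_2$ be points at hyperbolic distance less than $\delta_0$ in this annulus. If $|\psi(z_2)|\geqslant2|\psi(z_1)|$, then the image of $\psi$ contains $\overline A(|\psi(z_1)|,|\psi(z_2)|)$.
\end{lem}

It turns a bound for $f\circ\varphi$ into a bound for the variation of $\varphi$ which does not depend on $f$.

\begin{lem}\label{lem:growth}
There is an absolute constant $K\geqslant1$ with the following property. Let $\rho>0$, and let $\varphi$ be holomorphic in $D(z_0,R)$ with $|f\circ\varphi|\leqslant M(\rho,f)$. If $0<\varepsilon\leqslant 1$ and $|z-z_0|\leqslant(1-\varepsilon)R$, then
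$$
K^{-1}\varepsilon^{K}\leqslant\frac{|\varphi(z)|+\rho}{|\varphi(z_0)|+\rho}\leqslant K\varepsilon^{-K}.
$$
\end{lem}

\begin{proof}
Since $M(r,f)$ is strictly increasing, $\varphi$ omits $\omega_r$ for every $r>\rho$. Thus $\psi=\varphi-\omega_{2\rho}$ has no zeros. For $r\geqslant2\rho$ its image does not contain $\overline A(r,3r)$, because this annulus contains $\omega_{r+2\rho}-\omega_{2\rho}$.

Let $z_1,z_2\in D(z_0,R)$. Map this disc conformally onto $D(0,1)$ so that $z_1$ goes to $1/2$. If the hyperbolic distance between $z_1$ and $z_2$ in the disc is less than a suitable absolute constant $\delta_1$, then their images are at distance less than $\delta_0$ in $A(1/4,1)$. Lemma \ref{lem:covering} then gives
$$
\max\{|\psi(z_2)|,2\rho\}\leqslant3\max\{|\psi(z_1)|,2\rho\}.
$$
We can go from $z_0$ to $z$ in $O(\log(2/\varepsilon))$ such steps. As $\max\{|\psi|,2\rho\}$ and $|\varphi|+\rho$ differ by a factor of at most $3$, the result follows.
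\end{proof}

From here to the end of Section \ref{sec:proof} we make the following assumption, except in the last proof of that section:
\begin{equation}\label{eq:standing}
f\circ g \mbox{ has period }1,\mbox{ and $g$ is transcendental with no positive integer period.}
\end{equation}
We put $g_n(z):=g(z+n)$, so that $f\circ g_n=f\circ g$ for all $n\in\N$.

\begin{lem}\label{lem:escape}
There is $C_0>1$ such that, for every large $r$, some $n\in\N$ satisfies $g(n)\in\overline A(r,C_0r)$.
\end{lem}

\begin{proof}
By periodicity, $|f\circ g|\leqslant M(\rho,f)$ on the strip $|\Im z|<2$ for some $\rho$. Lemma~\ref{lem:growth} gives
\begin{equation}\label{eq:step}
|g_n(z)|\leqslant K2^K(|g(n)|+\rho),\quad\mbox{for }|z|\leqslant1.
\end{equation}
This bounds $|g(n+1)|$ linearly in terms of $|g(n)|$, so it is enough to show that $g(n)\to\infty$. If not, then by \eqref{eq:step} a subsequence $(g_{n_k})$ converges in $D(0,1)$ to a function $\varphi$ with $f\circ\varphi=f\circ g$. Choose $z_0\in D(0,1)$ with $(f\circ g)'(z_0)\neq0$. Then $f$ is injective near $\varphi(z_0)$, and so $g_{n_k}=\varphi$ near $z_0$ for all large $k$. Hence $g$ has a positive integer period, contrary to \eqref{eq:standing}.
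\end{proof}

The function $B(s):=\log M(e^s,g)$ is increasing and convex, and its right derivative $B'(s)$ tends to infinity. By Borel's growth lemma \cite[Lemma 2.4]{hayman64}, there is a set $E$ of finite measure such that
\begin{equation}\label{eq:borel}
B\bigl(s+1/B(s)\bigr)\leqslant2B(s),\quad\mbox{for large }s\notin E.
\end{equation}

\begin{lem}\label{lem:wv}
There is a constant $K_1$ such that, for every large $s\notin E$, there are $L\in[B(s)/2,B(s)]$ and a holomorphic map $\zeta:D(0,L^{1/4})\to D(0,e^s)$ with
$$
g(\zeta(t))=e^{L+t}.
$$
Moreover, for all $n\in\N$ and $|t|<L^{1/4}$,
\begin{align}
M(|\zeta(t)|,g_n)&\leqslant L^{K_1}\bigl(|g(n)|+e^{L+\Re t}\bigr),\label{eq:upper}\\
|g(n)|&\leqslant L^{K_1}\bigl(|g_n(\zeta(t))|+e^{L+\Re t}\bigr).\label{eq:lower}
\end{align}
\end{lem}

\begin{proof}
Put $\Lambda=B(s)$. By \eqref{eq:borel} and convexity, $B'(s)\leqslant\Lambda^2$. So on $[\Lambda/2,\Lambda]$ the non-decreasing function $\log (B'\circ B^{-1})$ takes values in $[0,2\log\Lambda]$. It therefore varies by $O(\Lambda^{-3/4}\log\Lambda)$ on some subinterval of length $20\Lambda^{1/4}$. Let $L$ be the midpoint of this subinterval, and put
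$$
N=L^{1/4},\quad s_0=B^{-1}(L),\quad \nu=B'(s_0)\in[1,4L^2].
$$
Then $B'=\nu(1+O(N^{-2}))$ as long as $|B-L|\leqslant10N$, and hence
\begin{equation}\label{eq:linear}
B(s_0+x/\nu)=L+x+O(1/N),\quad\mbox{for }-9N\leqslant x\leqslant9N.
\end{equation}
Take $z_0$ with $|z_0|=e^{s_0}$ and $g(z_0)=e^{L+i\beta}$, where $\beta\in[-\pi,\pi]$. The function
$$
\chi(\tau)=g(z_0e^{\tau/\nu})\,e^{-L-i\beta-\tau}
$$
satisfies $\chi(0)=1$ and, by \eqref{eq:linear}, $|\chi|\leqslant1+O(1/N)$ in $D(0,8N)$. By the Schwarz--Pick lemma, $\chi=1+O(1/N)$ in $D(0,4N)$. So the map $\tau\mapsto\tau+i\beta+\log\chi(\tau)$ has an inverse $\tau(t)=t-i\beta+O(1/N)$ defined in $D(0,N)$. We put $\zeta(t)=z_0e^{\tau(t)/\nu}$.

Given $t$, define $R$ by $\log M(R,g)=L+\Re t+1$. Then $R\leqslant e^s$. By \eqref{eq:linear} we have $\log R-\log|\zeta(t)|\geqslant1/(2\nu)$, so $|\zeta(t)|\leqslant(1-L^{-3})R$. In $D(0,R)$,
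$$
|f\circ g_n|=|f\circ g|\leqslant M(e^{L+\Re t+1},f).
$$
Now \eqref{eq:upper} and \eqref{eq:lower} follow from Lemma \ref{lem:growth} with $\varphi=g_n$ and $\varepsilon=L^{-3}$.
\end{proof}

\section{Lifts and their zeros}\label{sec:lifts}

Given $L$, we call a holomorphic function $\varphi$ a \textit{lift} if $f(\varphi(t))=f(e^{L+t})$. All the functions $g_n\circ\zeta$ are lifts. Since $M(r,f)$ is strictly increasing, a lift has these two properties:
\begin{enumerate}
\item[L1)] every closed vertical segment of length $2\pi$ in its domain contains a point $t$ with $|\varphi(t)|\geqslant e^{L+\Re t}$, namely one at which $e^{L+t}$ is some $\omega_r$;
\item[L2)] if $\varphi(t)=\omega_r$, then $r\leqslant e^{L+\Re t}$.
\end{enumerate}
Together they force a lift that is not much larger than $e^{L+t}$ to be very close to a rotation of it.

\begin{lem}\label{lem:rotation}
Fix $C>0$, and let $L$ be sufficiently large. Let $\varphi$ be a lift in $D(t_c,R)$, where $R\geqslant L^{1/8}$, and suppose that $\chi(t):=\varphi(t)e^{-L-t}$ satisfies $|\chi|\leqslant L^C$. Then there is $\theta\in[-\pi,\pi]$ such that
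$$
|\chi-e^{i\theta}|\leqslant e^{-R/1000}\quad\mbox{in }D(t_c,R/1000).
$$
\end{lem}

\begin{proof}
It suffices to consider a sequence of such lifts with $L\to\infty$.

We first show that $|\chi|\leqslant1+o(1)$ in $D(t_c,R/2)$. Let $t_0$ be a point of this disc with $|\chi(t_0)|\geqslant1$. The function $|\chi(t)|\exp(-R^{-1/2}|t-t_0|)$ is less than $1$ for $|t-t_0|\geqslant R/4$, so it attains its maximum at some $t_1\in D(t_0,R/4)$. Then $|\chi(t_1)|\geqslant|\chi(t_0)|$ and
$$
|\chi(t_1+t)/\chi(t_1)|\leqslant\exp(R^{-1/2}|t|),\quad\mbox{for }|t|<R/4.
$$
By Montel's theorem and the maximum principle, $\varphi(t_1+t)/\varphi(t_1)\to e^t$ locally uniformly. By Hurwitz's theorem, $\varphi$ takes the value $\omega_r$, with $r=|\varphi(t_1)|$, at a point of real part $\Re t_1+o(1)$. So (L2) gives $|\chi(t_1)|\leqslant1+o(1)$, as required.

Combining this bound with (L1), Montel's theorem and the maximum principle, we get $|\chi|=1+o(1)$ and $\chi'=o(1)$ in $D(t_c,R/3)$. There we can write $\chi=e^{i\theta+\psi}$ with $\theta\in[-\pi,\pi]$ and $\psi(t_c)$ real. Then $\Re\psi=o(1)$ and $\psi'=o(1)$, and the Borel--Carath\'eodory inequality gives $|\psi|\leqslant1$ in $D(t_c,R/4)$.

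We claim that $\Re\psi$ has a zero on each vertical segment $I\subseteq D(t_c,R/4)$ of length~$8$. Say $\Re t=x$ on $I$. By (L1), $\Re\psi\geqslant0$ somewhere on $I$. By Hurwitz's theorem, $\varphi$ takes the value $\omega_r$, with $r=e^{L+x}$, at a point $t'$ within $o(1)$ of the middle subsegment of length $2\pi$. By (L2), $\Re t'\geqslant x$. Since $\log|\varphi|=L+\Re t+\Re\psi$ increases with $\Re t$, we have $|\varphi|\leqslant r$ at the point $x+i\Im t'$ of $I$. Thus $\Re\psi\leqslant0$ there, and the claim follows.

For real $x$ with $|x|\leqslant R/100$, the function
$$
y\mapsto\tfrac12\Bigl(\psi(t_c+x+iy)+\overline{\psi(t_c+x+i\overline y)}\Bigr)
$$
is holomorphic and bounded by $1$ in $D(0,R/5)$, and equals $\Re\psi(t_c+x+iy)$ for real $y$. By the claim, it has at least $R/500-1$ zeros in $[-R/100,R/100]$. The Blaschke factor of $D(0,R/5)$ for each of these zeros has modulus less than $1/2$ on that interval. Hence $|\Re\psi|\leqslant2^{1-R/500}$ in $D(t_c,R/100)$. A second use of the Borel--Carath\'eodory inequality completes the proof.
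\end{proof}

We now use Lemma \ref{lem:escape} to select a translate of $g$ which is not close to a rotation of $g$. The next statement collects all that we shall need later.

\begin{thm}\label{thm:setup}
Let $s\to\infty$ along a sequence outside $E$. After passing to a subsequence, there are numbers $L\in[B(s)/2,B(s)]$ and $\rho>0$ with $\log\rho\sim L$, and holomorphic functions $\zeta$, $\sigma_0=\id$, $\sigma_1$, $\sigma_2$ and $H$ in $D(0,L^{1/5})$, such that, for $j=0,1,2$:
\begin{enumerate}
\item[i)] $|\zeta|<e^s$ and $g_j\circ\zeta=\rho e^{\sigma_j}$;
\item[ii)] $|\sigma_j(t)-t-i\theta_j|\leqslant\exp(-L^{1/5})$ for some $\theta_j\in[-\pi,\pi]$;
\item[iii)] the radius $r':=|\zeta(-L^{1/8})|$ tends to infinity, and $M(r',g_j)<\rho$;
\item[iv)] $f(\rho H(t))=f(\rho e^t)$, and $H$ converges locally uniformly to a non-constant entire function $\widehat H$ which has a zero.
\end{enumerate}
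\end{thm}

\begin{proof}
Take $L$ and $\zeta$ from Lemma \ref{lem:wv}, and put $R=L^{1/8}$. By Lemma \ref{lem:escape} we can choose $n$ with $e^L\leqslant|g(n)|\leqslant C_0e^L$. Let $\varphi=g_n\circ\zeta$. By \eqref{eq:upper}, Lemma \ref{lem:rotation} applies to $\varphi$ in $D(R,R)$, so $|\varphi(R)|<2e^{L+R}$. On the other hand, by \eqref{eq:lower},
$$
|\varphi(-R)|\geqslant L^{-K_1}e^L-e^{L-R}>2e^{L-R}.
$$
Hence $|\varphi(x_0)|=2e^{L+x_0}$ for some $x_0\in[-R,R]$. We put $\rho=e^{L+x_0}$ and $H(t)=\varphi(x_0+t)/\rho$.

By \eqref{eq:upper}, Lemma \ref{lem:rotation} also applies to $g_1\circ\zeta$ and $g_2\circ\zeta$ in $D(0,L^{1/4})$. After replacing $\zeta(t)$ by $\zeta(x_0+t)$, this gives (i) and (ii). We have $r'\to\infty$ because $g(\zeta(-R))=\rho e^{-R}\to\infty$, and \eqref{eq:upper} gives $M(r',g_j)\leqslant L^{K_1}(|g(j)|+\rho e^{-R})<\rho$. This proves (iii).

For fixed $r$ we have $|f(\rho H)|\leqslant M(\rho e^{2r},f)$ in $D(0,2r)$. Since $|H(0)|=2$, Lemma~\ref{lem:growth} gives $|H|\leqslant3K2^Ke^{2r}$ in $D(0,r)$. So a subsequence converges to an entire function $\widehat H$ of exponential type, with $|\widehat H(0)|=2$. By (L1), every closed vertical segment of length $2\pi$ contains a point where $|\widehat H(t)|\geqslant e^{\Re t}$. In particular, $\widehat H$ is not constant.

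Suppose that $\widehat H$ has no zeros. Then $\widehat H(t)=\widehat H(0)e^{\alpha t}$ for some $\alpha\in\C$. The inequality $\Re((\alpha-1)t)\geqslant-\log2$ holds somewhere on each of these segments, so $\alpha=1$. By Hurwitz's theorem, $\rho H$ then takes the value $\omega_{2\rho}$ at a point of real part $o(1)$. This contradicts (L2), and (iv) is proved.
\end{proof}

\section{Symmetries close to translations}\label{sec:symmetries}

We keep the sequence given by Theorem \ref{thm:setup}. Fix a zero $t_*$ of $\widehat H$, let $m$ be its multiplicity, and put
$$
G(t):=f(\rho e^t),\qquad T(t):=t+2\pi im.
$$
Thus $G\circ T=G$ and $G\circ\sigma_j=G$. The aim of this section is the following exact identity.

\begin{thm}\label{thm:closing}
There are $a<b$ in $\{0,1,2\}$ such that, along a subsequence, the map $\sigma=\sigma_b\circ\sigma_a^{-1}$ satisfies $\sigma\circ T=T\circ\sigma$ on any given compact set, once $L$ is large.
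\end{thm}

Apart from $f$, $g$, $\widehat H$, $t_*$, $m$ and objects described as fixed, everything below may depend on the term of the sequence, and assertions are meant for large $L$. The exponents $A$ and $C$ are always fixed.

\begin{dfn}[Orders of magnitude]
A quantity is
\begin{itemize}
\item \textit{small} if it is $O(L^{-A})$ for every $A$;
\item \textit{negligible} if it is $O(\exp(-L^A))$ for every $A$;
\item \textit{moderate} if it is $O(\exp(L^C))$ for some $C$.
\end{itemize}
For a function on a set, these words refer to the supremum of its modulus. A disc is \textit{wide} if it lies in a fixed bounded set and has radius at least $L^{-C}$ for some $C$.
\end{dfn}

The product of a negligible quantity and a moderate one is negligible. A quantity that is not negligible has modulus at least $\exp(-L^A)$ along a subsequence, for some $A$.

\begin{dfn}[Symmetry]
Let $\Omega$ be $\C$ or a fixed left half-plane. A \textit{symmetry} on $\Omega$ is a sequence of holomorphic maps $\alpha$, eventually defined on each compact subset of $\Omega$, such that $G\circ\alpha=G$ and $\alpha(t)-t-i\theta$ is small on each compact subset, for some bounded real $\theta$. It is a \textit{small symmetry} if we can take $\theta=0$.
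\end{dfn}

Compositions and inverses of symmetries are symmetries. Commutators of symmetries are small, and so are conjugates of small symmetries. The maps $T$, $\sigma_j$ and $t\mapsto t+2\pi i$ are symmetries on $\C$.

\begin{lem}\label{lem:regular}
Let $D$ be a wide disc, and let $\varphi$ be a complex-valued harmonic function which is moderate on $2D$.
\begin{enumerate}
\item[i)] If $\sup_D|\varphi|\geqslant\exp(-L^A)$, then there is a wide disc $D'\subseteq2D$, with centre $p$, such that $|\varphi(p)|\geqslant\exp(-L^A)$ and $|\varphi-\varphi(p)|\leqslant|\varphi(p)|/10$ on $D'$.
\item[ii)] If $\varphi$ is holomorphic, and negligible on some wide disc in $D$, then it is negligible on $D$.
\end{enumerate}
\end{lem}

\begin{proof}
i) Let $r$ be the radius of $D$, and let $S(x)$ be the maximum of $|\varphi|$ on the concentric closed disc of radius $x$. On $[r,3r/2]$ the function $\log S$ increases by at most $L^C$, for some $C$. So $S(x+\eta)\leqslant2S(x)$ for some $x$ in this interval, where $\eta=rL^{-C-1}$. Take a point $p$ at which $S(x)$ is attained. Then $|\varphi|\leqslant2|\varphi(p)|$ on $D(p,\eta)$, and by Poisson's formula we can take $D'=D(p,\eta/100)$.

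ii) Let $\varepsilon\leqslant 1$ be the supremum of $|\varphi|$ on the smaller disc. Map $2D$ conformally onto the unit disc, sending the centre of the smaller disc to $0$. The three circles theorem gives $\sup_D|\varphi|\leqslant\varepsilon^{c/\log L}\exp(L^C)$ for fixed $c,C>0$, and this is negligible.
\end{proof}

The zero of $\widehat H$ is used in each of the next two lemmas.

\begin{lem}\label{lem:gap}
Let $\mu$ be a small symmetry on $\C$. If $\mu-\id$ is negligible on some wide disc, then $\mu=\id$ for large $L$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:regular} (ii), $\mu-\id$ is negligible on compact sets. As $\rho$ is moderate, the same is true of $\rho H\circ\mu-\rho H$. Fix a disc $D(x_1,\varepsilon)$ on which $f$ is injective. By Hurwitz's theorem, $\rho H(t_1)=x_1$ for some $t_1\to t_*$. Near $t_1$ the functions $\rho H\circ\mu$ and $\rho H$ both take values in $D(x_1,\varepsilon)$, and their compositions with $f$ are both $G$. So $H\circ\mu=H$ near $t_1$, and hence on any fixed disc. But $H$ is injective on a fixed disc about a point where $\widehat H'\neq0$, and therefore $\mu=\id$.
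\end{proof}

\begin{lem}\label{lem:transport}
Suppose that there is a small symmetry $\mu$ on $\C$ with $\mu\neq\id$ for all large $L$. Then there is a small symmetry $\kappa$ on a fixed left half-plane $\Pi$ such that $\kappa\circ T=T\circ\kappa$, and $\kappa-\id$ is not negligible on any fixed disc with closure in $\Pi$.
\end{lem}

\begin{proof}
Write $\widehat H=\eta^m$, where $\eta$ maps a neighbourhood of $t_*$ conformally onto a disc $D(0,\varepsilon)$. On $\Pi=\{\Re t<m\log\varepsilon\}$ put $\widehat\Psi(t)=\eta^{-1}(e^{t/m})$. This map is locally univalent, has period $2\pi im$ and satisfies $\widehat H\circ\widehat\Psi=\exp$. Since $\widehat H'\neq0$ on its image, there is a unique map $\Psi$ close to $\widehat\Psi$ with $H\circ\Psi=\exp$. It is eventually defined on each closed vertical strip of finite width in $\Pi$, it has period $2\pi im$, and $\Psi\to\widehat\Psi$. By Theorem~\ref{thm:setup} (iv),
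$$
G\circ\Psi=f(\rho H\circ\Psi)=G.
$$
Using local inverses of $\Psi$, define $\kappa$ close to the identity by $\Psi\circ\kappa=\mu\circ\Psi$. Then $\kappa$ commutes with $T$, and $G\circ\kappa=G\circ\Psi\circ\kappa=G\circ\mu\circ\Psi=G$. On compact sets, $|\kappa-\id|$ and $|\mu-\id|\circ\Psi$ agree up to bounded factors. So $\kappa$ is a small symmetry, and the last assertion follows from Lemma \ref{lem:gap}.
\end{proof}

In the next three lemmas we assume that $\kappa$ is as in Lemma \ref{lem:transport}, and we put $u=\kappa-\id$. We shall work close to a vertical line $\ell$. A statement holds \textit{near} $\ell$ if, for some $C$, it holds on
$$
\{t\ :\ \operatorname{dist}(t,\ell)<L^{-C},\ |\Im t|\leqslant Y\}
$$
for every fixed $Y$. We write $\varphi\approx\psi$ if $\varphi-\psi$ is negligible near $\ell$. Such relations can be differentiated, by Cauchy's estimate. They can also be composed on the right with a symmetry, because symmetries change real parts by small amounts.

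\begin{lem}\label{lem:abel}
Along a subsequence, there are a vertical line $\ell$, lying in a fixed closed vertical strip of finite width in $\Pi$, and a holomorphic function $w$ near $\ell$, such that, near $\ell$:
\begin{enumerate}
\item[i)] $w$ and $w'$ are moderate, $uw'=1+o(1)$, and $w''/w'=O(L^C)$ for some $C$;
\item[ii)] $w\circ T-w$ is constant;
\item[iii)] $w\circ\kappa\approx w+1$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a vertical strip $\Sigma$ of width $1$ such that $\overline{\Sigma_2}\subseteq\Pi$, where $\Sigma_r$ denotes the $r$-neighbourhood of $\Sigma$. Since $u$ is periodic, $\delta:=\sup_{\Sigma_2}|u|$ is small. Along a subsequence, $|u|\geqslant\exp(-L^A)$ at some point of $\Sigma$.

We first choose $\ell$. On the annulus $\Sigma_2/2\pi im\Z$, the function $-\log|u|$ is the sum of a non-negative harmonic function and the Green functions with poles at the zeros of $u$. This sum is at most $L^A$ at a point of $\Sigma$. Hence $u$ has $O(L^A)$ zeros in $\Sigma_1$ modulo $T$, and by Harnack's inequality all the other terms contribute $O(L^A)$ on $\Sigma$. Take $\ell$ in the middle half of $\Sigma$, at distance at least $2L^{-A-1}$ from these zeros. Then
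\begin{equation}\label{eq:ulower}
-\log|u(t)|=O(L^A\log L),\quad\mbox{for }\operatorname{dist}(t,\ell)<L^{-A-1}.
\end{equation}

Next we construct a vector field which is almost invariant under $\kappa$. Let $J=\lfloor\delta^{-1/2}\rfloor$. For complex $\varepsilon$ with $|\varepsilon|\leqslant1/(8J\delta)$, put
$$
\kappa_\varepsilon=\id+\varepsilon u,\qquad \Delta_\varepsilon\varphi=\varphi\circ\kappa_\varepsilon-\varphi,\qquad X_\varepsilon=\sum_{j=1}^J\frac{(-1)^{j-1}}{j}\Delta_\varepsilon^j(\id).
$$
If $\varphi$ is holomorphic on $\Sigma_r$ with $1\leqslant r\leqslant2$, then Cauchy's estimate gives $|\Delta_\varepsilon\varphi|\leqslant2J|\varepsilon u|\sup_{\Sigma_r}|\varphi|$ on $\Sigma_{r-1/J}$. By induction,
\begin{equation}\label{eq:differences}
|\Delta_\varepsilon^j(\id)|\leqslant|\varepsilon u|\,(2J|\varepsilon|\delta)^{j-1}\quad\mbox{on }\Sigma_{2-(j-1)/J},\mbox{ for }1\leqslant j\leqslant J.
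\end{equation}
It follows that $e_\varepsilon:=X_\varepsilon\circ\kappa_\varepsilon-\kappa_\varepsilon'X_\varepsilon$ is holomorphic in $(\varepsilon,t)$ and bounded by $3$ for $t\in\Sigma$.

On formal power series in $\varepsilon$ with holomorphic coefficients, $1+\Delta_\varepsilon$ is an algebra automorphism, equal to the identity modulo $\varepsilon$, whose coefficients are differential operators. Its logarithm is therefore a derivation $\widetilde X\,d/dt$. Applying this derivation to $\id$ shows that $\widetilde X\equiv X_\varepsilon$ modulo $\varepsilon^{J+1}$. The automorphism commutes with its logarithm, so $\widetilde X\circ\kappa_\varepsilon=\kappa'_\varepsilon\widetilde X$. Hence $e_\varepsilon$ vanishes to order at least $J+1$ at $\varepsilon=0$. By the Schwarz lemma, $|e_1|\leqslant3(8J\delta)^{J+1}$, which is negligible because $\delta$ is small.

By \eqref{eq:differences}, $X_1=u(1+o(1))$. So, by \eqref{eq:ulower}, $1/X_1$ is moderate near $\ell$. The gradient estimate for the harmonic function $\log|X_1|$ gives $X_1'/X_1=O(L^C)$ near $\ell$. Let $w$ be the primitive of $1/X_1$ that vanishes at the real point of $\ell$. Then (i) holds, and (ii) holds because $X_1$ has period $2\pi im$. Finally,
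$$
(w\circ\kappa-w)'=-\frac{e_1}{X_1\cdot(X_1\circ\kappa)}\approx0,
$$
so $w\circ\kappa\approx w+c$ for a constant $c$. By (i), $c=1+o(1)$, and we divide $w$ by $c$.
\end{proof}

The maximum principle now shows that all small symmetries move points in the same direction as $\kappa$.

\begin{lem}\label{lem:parallel}
If $\mu$ is a small symmetry on $\Pi$, then $w\circ\mu\approx w+\lambda$ for some real and moderate $\lambda$.
\end{lem}

\begin{proof}
The function $v=w\circ\mu-w$ is holomorphic and moderate near $\ell$. It suffices to prove that $\Im v\approx0$, since this implies that $v'\approx0$.

Suppose not. By Lemma \ref{lem:regular} (i), along a subsequence there is a wide disc $D=D(p,r)$, in the region where the estimates of Lemma \ref{lem:abel} hold, on which $\Im v$ has constant sign and
$$
|\Im v|\geqslant\eta:=\tfrac12\exp(-L^A).
$$
After shrinking $D$ to a smaller wide disc, we have $w'/w'(p)=1+o(1)$ on $D$. In particular, $w$ is univalent there. Put $W=r|w'(p)|/10$, and let $Q$ be the closed square with centre $w(p)$ and sides of length $2W$ parallel to the axes. Then $2Q\subseteq w(\frac12D)$. Also $W$ is moderate, and $W\to\infty$ because $u$ is small.

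In the coordinate $w$, the maps $\kappa^{\pm1}$ act on $2Q$ as translations by $\pm1$, up to a negligible error. The maps $\mu$ and $\mu^{-1}$ move points of $2Q$ by $o(W)$, since $\mu-\id$ is small. One of them increases the imaginary part by at least $\eta$, and the other decreases it by at least $\eta$.

Start from any point of $\partial Q$. By applying $\mu$ or $\mu^{-1}$, we reach a point with $|\Im(w-w(p))|\leqslant W-\eta$. By then applying $\kappa$ or $\kappa^{-1}$ at most $2W$ times, we reach a point with $|\Re(w-w(p))|\leqslant1$. These steps change the imaginary part by a negligible amount in total, so we end in the interior of $Q$. Each step preserves the value of $G$. Hence $|G\circ w^{-1}|$ attains its maximum over $Q$ at an interior point. This is impossible, since $G$ is not constant.
\end{proof}

\begin{lem}\label{lem:sign}
For $j=0,1,2$ there are $\lambda_j\in\{1,-1\}$ and $c_j\in\C$ such that $w\circ\sigma_j\approx\lambda_jw+c_j$.
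\end{lem}

\begin{proof}
Write $\sigma=\sigma_j$ and $\theta=\theta_j$. Lemma \ref{lem:parallel}, applied to $\sigma\circ\kappa\circ\sigma^{-1}$, gives $w\circ\sigma\circ\kappa\approx w\circ\sigma+\lambda$ with $\lambda$ real and moderate. So $\varphi=w\circ\sigma-\lambda w$ satisfies $\varphi\circ\kappa\approx\varphi$.

This implies that $\varphi'\approx0$. Otherwise, along a subsequence, Lemma \ref{lem:regular} (i) applied to $\varphi'$ would give a point $p$, in the region where $\varphi\circ\kappa-\varphi$ is negligible, with
$$
|\varphi(\kappa(p))-\varphi(p)|\geqslant\tfrac9{10}|\varphi'(p)||u(p)|\geqslant\tfrac9{10}\exp(-L^A)|u(p)|.
$$
That is impossible because $1/u$ is moderate. Thus $w\circ\sigma\approx\lambda w+c_j$ for some $c_j$, and it remains to show that $|\lambda|-1$ is negligible.

Let $\varepsilon=\exp(-L^{1/5})$. By Dirichlet's theorem there is an integer $1\leqslant n\leqslant\varepsilon^{-1/2}$ such that $n\theta$ is within $O(\varepsilon^{1/2})$ of $2\pi m\Z$. Choose integers $k_1,\dots,k_n$ such that $k_1+\dots+k_l$ is a nearest integer to $l\theta/(2\pi m)$ for each $l$, and put
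$$
\mu=(T^{-k_n}\circ\sigma)\circ\dots\circ(T^{-k_1}\circ\sigma).
$$
By Theorem \ref{thm:setup} (ii), on compact sets each partial composition is within $n\varepsilon\leqslant\varepsilon^{1/2}$ of a vertical translation of length at most $\pi m$. In particular, $\mu$ is well defined, and it is a small symmetry.

Since $|w'|\geqslant1$, we have $(w\circ\sigma)'/w'\approx\lambda$ and, by Lemma \ref{lem:parallel}, $(w\circ\mu)'/w'\approx1$. Also $(w\circ T)'=w'$. The chain rule at the real point of $\ell$ now gives
$$
(\lambda+\eta_1)\cdots(\lambda+\eta_n)=1+\eta_0,
$$
where $\max_l|\eta_l|$ is negligible. Some factor on the left has modulus at least $|1+\eta_0|^{1/n}$, and some factor has modulus at most this. Hence $|\lambda|-1$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closing}]
The commutator of $\sigma_1$ and $t\mapsto t+2\pi i$ is a small symmetry on $\C$. If it is the identity for infinitely many terms of the sequence, then we take $a=0$ and $b=1$.

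Otherwise Lemma \ref{lem:transport} applies, and so do Lemmas \ref{lem:abel}--\ref{lem:sign}. Two of the three signs $\lambda_j$ agree. Along a subsequence, we have $\lambda_a=\lambda_b$ for fixed $a<b$. Then $\sigma=\sigma_b\circ\sigma_a^{-1}$ satisfies $w\circ\sigma\approx w+c_b-c_a$. Since $w\circ T-w$ is constant, the small symmetry
$$
\mu=(\sigma\circ T)\circ(T\circ\sigma)^{-1}
$$
satisfies $w\circ\mu\approx w$. By Lemma \ref{lem:abel} (i), near $\ell$ we have
$$
|w\circ\mu-w|=(1+o(1))\,|w'|\,|\mu-\id|\geqslant|\mu-\id|.
$$
So $\mu-\id$ is negligible on a wide disc. As $\mu$ is a small symmetry on $\C$, Lemma \ref{lem:gap} gives $\mu=\id$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $a<b$ be in $\{0,1,2\}$. The image of $(g_a,g_b)$ lies in an irreducible component of the analytic curve $\{f(x)=f(y)\}\subseteq\C^2$. Let $(U,V):S\to\C^2$ be the normalization of this component, so that $(U,V)$ is injective outside a discrete subset of the Riemann surface $S$. There is a holomorphic map $q:\C\to S$ with
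\begin{equation}\label{eq:factor}
g_a=U\circ q,\qquad g_b=V\circ q.
\end{equation}
Since $U$ and $q$ are not constant, $S$ is neither compact nor hyperbolic. So we may take $S=\C$ or $S=\CS$. We want to show that $U$ and $V$ are rational. When $S=\CS$ there are two punctures to control, and for this we need a growth estimate.

\begin{lem}\label{lem:two-ends}
Suppose that $S=\CS$ and that $U$ or $V$ has an essential singularity at $0$ or $\infty$. Write $q=e^\xi$ with $\xi$ entire. Then $M(e^s,\xi)=o(B(s))$ as $s\to\infty$ outside a set of finite measure.
\end{lem}

\begin{proof}
Let $z_r$ be a point of maximum modulus of $\xi$ on $|z|=r$, and let $\nu(r)$ be the central index of $\xi$. The Wiman--Valiron theorem \cite{hayman74} states that $\xi(z_re^{\tau/\nu(r)})/\xi(z_r)\to e^\tau$ locally uniformly, as $r\to\infty$ outside a set of finite logarithmic measure. This also holds if $\xi$ is a polynomial. For such $r$, the set $\xi(D(0,r))$ contains $\overline A(M(r,\xi)/4,M(r,\xi)/2)$. Hence $q(D(0,r))$ contains the circles about $0$ of radii $e^{x}$ and $e^{-x}$, where $x=M(r,\xi)/3$.

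Say that $U$ has an essential singularity. Then $\log M(e^{\pm x},U)/x\to\infty$ for one choice of sign, and so $M(r,\xi)=o(\log M(r,g_a))$. Finally, apply Lemma \ref{lem:growth} to $g_a$ in $D(0,e^{s+1/B(s)})$. By \eqref{eq:borel}, it gives $\log M(e^s,g_a)\leqslant3B(s)$ for large $s\notin E$. The argument for $V$ is the same.
\end{proof}

\begin{lem}\label{lem:rational}
For some $a<b$ in $\{0,1,2\}$, the functions $U$ and $V$ are rational.
\end{lem}

\begin{proof}
Let $s\to\infty$ along a sequence that avoids $E$, and also the exceptional set of Lemma \ref{lem:two-ends} for each of the three pairs to which that lemma applies. Apply Theorems~\ref{thm:setup} and \ref{thm:closing}, and let $a,b,\sigma$ be as in the latter. The map $\gamma=q\circ\zeta\circ\sigma_a^{-1}$ satisfies
$$
U(\gamma(t))=\rho e^t,\qquad V(\gamma(t))=\rho e^{\sigma(t)}.
$$
Both right-hand sides have period $2\pi im$. Since $(U,V)$ is injective outside a discrete set, $\gamma$ has period $2\pi im$ too. Let $\Gamma=\gamma([0,2\pi im])$. There are no critical points of $U$ on $\Gamma$. So $\Gamma$ is a Jordan curve which is a component of $\{|U|=\rho\}$, and $U$ maps it onto the circle of radius $\rho$ with degree at most $m$.

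Let $Z=q(\overline{D(0,r')})$. By Theorem \ref{thm:setup} (iii), $|U|<\rho$ on $Z$, and the sets $Z$ eventually contain any compact subset of $q(\C)$. We can join $Z$ to $\Gamma$ by a path on which $|U|<\rho$ except at the endpoint. To do so, follow $q(\zeta(x))$ for $-L^{1/8}\leqslant x\leqslant-1$, and then the image under $\gamma$ of the horizontal segment from $\sigma_a(-1)$ to the imaginary axis. Along a subsequence, one of two cases occurs.
\begin{enumerate}
\item[(i)] The curve $\Gamma$ bounds a disc in $S$. Then $|U|<\rho$ in this disc and $|U|>\rho$ just outside it, so the disc contains $Z$. By the argument principle, $U$ takes each value at most $m$ times in $Z$, and hence in $q(\C)$. As $q$ omits at most one point of $S$, Picard's theorem shows that $U$ is rational.

\item[(ii)] We have $S=\CS$, and $\Gamma$ separates $0$ from $\infty$. Then $q(\C)=\CS$. Since $\Gamma$ misses $Z$, we may assume that $\Gamma\to\infty$, after taking a subsequence and changing $q$ to $1/q$ if necessary. There are at most $2m$ zeros of $U$ between any two of these curves, so $U$ has no zeros near $\infty$. The maximum principle for $1/U$ shows that $U$ has a pole at $\infty$. Writing $q=e^\xi$, we get
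$$
B(s)/3\leqslant\log\rho=\log|U(\gamma(0))|=O(\log|\gamma(0)|)=O(M(e^s,\xi)).
$$
By Lemma \ref{lem:two-ends}, $U$ has no essential singularity, so it is rational.
\end{enumerate}
Since $\sigma^{-1}$ also commutes with $T$, the same argument with $a$ and $b$ exchanged shows that $V$ is rational.
\end{proof}

The rest is algebraic. We use an elementary fact twice. If $F$ is a non-constant entire function and $F(\alpha x+\beta)=F(x)$ with $\alpha\neq1$, then the map $x\mapsto\alpha x+\beta$ has finite order. This is seen by expanding $F$ at the fixed point of the map.

\begin{lem}\label{lem:exponential}
There are no Laurent polynomials $U_1,V_1$, entire function $\xi$ and integer $k\geqslant1$ such that $g=U_1(e^\xi)$ and $g_k=V_1(e^\xi)$.
\end{lem}

\begin{proof}
Otherwise $U_1(e^{\xi(z+k)})=V_1(e^{\xi(z)})$. Borel's theorem \cite{borel97} says that exponentials of entire functions are linearly independent if no two exponents differ by a constant. Hence $j\xi(z+k)-l\xi(z)$ is constant for some non-zero integers $j$ and $l$. So $\xi(z+k)=\alpha\xi(z)+\beta$ for some constants $\alpha,\beta$. The non-constant entire function $F=f\circ U_1\circ\exp$ satisfies $F\circ\xi=f\circ g$, and therefore $F(\alpha x+\beta)=F(x)$.

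If $\alpha\neq1$, then a positive multiple of $k$ is a period of $\xi$. If $\alpha=1$, then $F$ is invariant under translation by both $\beta$ and $2\pi i$. So $\beta\in2\pi i\Q$, and a positive multiple of $k$ is a period of $e^\xi$. Both conclusions contradict \eqref{eq:standing}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $g$ is a polynomial, then its degree is $1$ or $2$ by (P2), and (ii) or (iii) holds. So we may assume \eqref{eq:standing}. Take $a$ and $b$ from Lemma \ref{lem:rational}, and put $k=b-a\in\{1,2\}$. After translating the variable of $q$ in \eqref{eq:factor}, we have
$$
g=U\circ q,\qquad g_k=V\circ q,\qquad\mbox{and so}\quad U(q(z+k))=V(q(z)).
$$
By Lemma \ref{lem:exponential}, $S=\C$, so $U$ and $V$ are polynomials. For large $r$, the quantity $M(r,f\circ U)$ lies between $M(C^{-1}r^{\deg U},f)$ and $M(Cr^{\deg U},f)$ for some $C>1$, and similarly for $V$. Since $f\circ U=f\circ V$, we have $\deg U=\deg V$.

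The map $z\mapsto(q(z),q(z+k))$ lifts to the normalization $S'$ of an irreducible component of the affine algebraic curve $\{V(x)=U(y)\}$. Again $S'$ is $\C$ or $\CS$, and now $x$ and $y$ are rational functions on $S'$. If $S'=\CS$, then $q$ is a Laurent polynomial in $e^\xi$ for some entire $\xi$, which Lemma \ref{lem:exponential} excludes. So $S'=\C$. Because $U$ and $V$ have equal degrees, each branch of the curve at infinity is the graph of a map which is conformal near $\infty$. Thus $x$ and $y$ have simple poles at the only puncture of $S'$, that is, they are polynomials of degree one. It follows that
$$
q(z+k)=\alpha q(z)+\beta
$$
for some constants $\alpha$ and $\beta$.

The function $F=f\circ U$ satisfies $F\circ q=f\circ g$, so $F(\alpha x+\beta)=F(x)$. As $g$ has no positive integer period, we must have $\alpha=1$ and $\beta\neq0$. Therefore $f\circ U$ has period $\beta$, and $\deg U\leqslant2$ by (P2). Also $q(z+2)=q(z)+2\beta/k$. If $\deg U=1$, this gives (ii). If $\deg U=2$, write $U=P^2+d$ with $P$ of degree one. Then (iii) holds with $h=P\circ q$.
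\end{proof}

\section{Further properties of periodic compositions}\label{sec:further}

We no longer assume \eqref{eq:standing}.

\begin{proof}[Proof of Theorem \ref{thm:list}]
An entire function $h$ satisfies $h(z+\tau)=h(z)+c\tau$ if and only if $h(z)-cz$ has period $\tau$. So the condition is necessary by Theorem \ref{thm:main}, applied after rescaling $z$.

Conversely, let $g(z)=Q(cz+p(z))$, where $p$ has period $\tau$. By absorbing an affine map into $c$ and $p$, we may assume that $Q(x)=x$ or $Q(x)=x^2+d$. If $c=0$, take $f(x)=x$. If $c\neq0$, take respectively
$$
f(x)=\cos\frac{2\pi x}{c\tau}\qquad\mbox{or}\qquad f(x)=\cos\frac{2\pi\sqrt{x-d}}{c\tau}.
$$
In each case $f$ is entire and $f\circ g$ has period $\tau$.
\end{proof}

For the remaining theorems we need to exclude case (iii) of Theorem \ref{thm:main}. The following elementary fact does this.

\begin{lem}\label{lem:square}
If $F$ is a non-constant periodic entire function and $d\in\C$, then $F(z^2+d)$ is not periodic.
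\end{lem}

\begin{proof}
Suppose that $F$ has period $\tau$ and that $F_1(z)=F(z^2+d)$ has period $c$. Take $z_0$ with $F_1'(z_0)\neq0$. For large $n$, put
$$
z_n=(z_0+nc)\sqrt{1+\tau/(z_0+nc)^2}-nc,
$$
with the principal square root. Then $(z_n+nc)^2=(z_0+nc)^2+\tau$, so $z_n\neq z_0$ and $F_1(z_n)=F_1(z_0)$. But $z_n\to z_0$, and $F_1$ is injective near $z_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:iterates}]
We may assume that $f$ is not constant. Let $n$ be minimal such that $f^n$ is periodic, say with period $\tau$, and suppose that $n\geqslant2$. Apply Theorem~\ref{thm:main} with left factor $f^{n-1}$ and right factor $f(\tau z)$. In case (i) $f$ is periodic, and in case (ii) $f^{n-1}$ is periodic. Both contradict the choice of $n$. In case (iii), $f^{n-1}(z^2+d)$ is periodic, and hence so is $f^n(z^2+d)$. This contradicts Lemma \ref{lem:square}.
\end{proof}

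\begin{proof}[Proof of Theorem \ref{thm:punctured}]
By Lemma \ref{lem:square}, we are in case (i) or (ii) of Theorem \ref{thm:main}. In case (ii) both $1$ and $c$ are periods of $f$, so $c$ is rational. In either case $g(z+n)-g(z)$ is an integer constant for some $n\geqslant1$. The zero-free function $\exp(2\pi ig)$ then has period $n$, so it is a holomorphic function of $\exp(2\pi iz/n)$.
\end{proof}

\end{document}
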